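\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\Or}[1]{\mathrm{O}(#1)}
\newcommand{\U}[1]{\mathrm{U}(#1)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1)}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{teA}{Theorem A}
\newtheorem*{teB}{Theorem B}
\newtheorem*{teC}{Theorem C}
\newtheorem*{teD}{Theorem D}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lm}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\theoremstyle{definition}
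\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}

\begin{document}

\title[Vertical vector fields and Spin(9) space forms]{Vertical vector fields on octonionic sphere bundles, and Spin(9) space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which smooth fibrations over $S^8$ by homotopy $7$-spheres carry a nowhere zero vertical vector field. For linear bundles we compute the exact number of independent vertical fields. For every submersion of a homotopy $15$-sphere onto an $8$-manifold, we show that the vertical bundle has no reduction to a proper subgroup of $\SO7$. We then list the finite subgroups of $\Spin9$ acting freely on $S^{15}$, which completes the classification of compact locally conformally parallel $\Spin9$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The complex and quaternionic Hopf fibrations are principal bundles, so their vertical bundles are trivial. The octonionic one, $S^{15}\to S^8$, behaves differently. Loo and Verjovsky showed that it has no circle subfibration (see~\cite{LV}). Ornea, Parton, Piccinni and Vuletescu proved that each of its vertical vector fields has a zero (see~\cite[Theorem~A]{OPPV}, and the survey~\cite{PP}). Their proof uses the $\Spin9$ symmetry of this particular fibration.

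Our first aim is to remove the symmetry and to find the exact range of this phenomenon. Let $\pi:M\to S^8$ be a smooth fiber bundle whose fiber is a homotopy $7$-sphere, and let $V=\ker d\pi$ be its vertical bundle. The fiber may be exotic, and the structure group is arbitrary. The underlying spherical fibration has an Euler number $e\in\ZZ$ and a stable class $k\in\pi_7^s=\ZZ_{240}$, normalized so that the Hopf fibration has $e=k=1$.

\begin{teA}
The bundle $\pi:M\to S^8$ has a nowhere zero vertical vector field if and only if
\[
e\ \text{is even}\qquad\text{and}\qquad e\equiv\pm3k\pmod{48}.
\]
\end{teA}

When the total space is a sphere, no structure at all can be put on $V$.

\begin{teB}
Let $V$ be the vertical bundle of any submersion of a homotopy $15$-sphere onto an $8$-manifold. The obstruction in $\pi_{14}(S^6)$ to a nowhere zero section of $V$ has order $24$, and the structure group of $V$ does not reduce to any proper closed subgroup of $\SO7$.
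\end{teB}

The linear bundles are the bundles $M_{h,l}$ with clutching function $u\mapsto(x\mapsto u^hxu^l)$, where $u,x$ are unit octonions. They have $e=h+l$, and $k$ lifts to the integer $h-l$. Call \emph{vertical span} the largest number of everywhere independent vertical vector fields.

\begin{teC}
Let $(h,l)\ne(0,0)$, $e=h+l$ and $k=h-l$. The vertical span of $M_{h,l}$ is:
\begin{enumerate}
\item at least $2$ if and only if $4\mid e$ and $e\equiv\pm3k\pmod{48}$;
\item at least $3$ if and only if $3k=\tau e$ with $\tau$ an odd integer, $12\mid e$ and $960\mid e(\tau^2-1)$;
\item at least $4$ if and only if the conditions in \textup{(2)} hold and $24\mid k$;
\item at least $5$ if and only if the conditions in \textup{(3)} hold, $3\mid\tau$, $9\mid e$ and $7\mid e(\tau^2-4)$. In this case $V$ is trivial.
\end{enumerate}
\end{teC}

With Theorem~A, this gives the vertical span of every linear bundle. We do not determine the higher span of nonlinear bundles.

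Unit vertical fields on linear sphere bundles were studied by James under the name of $A$-structures, and he related them to the antipodal map (see~\cite{Ja1,Ja2}). Lemma~\ref{lm:index} expresses that relation through the Becker--Gottlieb transfer~\cite{BG}. This stable obstruction only sees the parity of $e$; the congruence modulo $48$ is unstable. We have not found Theorems A--C in the literature.

Our second aim concerns compact manifolds with a locally, but not globally, conformally parallel $\Spin9$-structure. By~\cite[Theorem~C]{OPPV} they are mapping tori of space forms $S^{15}/K$, with $K\subset\Spin9$. The determination of the groups $K$ is left open in~\cite[Section~6]{OPPV}, where those inside one subgroup $\Sp1$ are listed. We obtain all of them, starting from the classification of space form groups in~\cite{Wo,Al}.

\begin{teD}\
\begin{enumerate}
\item A finite subgroup $K\subset\Spin9$ acts freely on $S^{15}$ if and only if its image in $\SO9$ is one of the groups in Definitions~\ref{de:mon} and~\ref{de:pol}.
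\item An abstract group is isomorphic to such a $K$ if and only if it is the fundamental group of a $7$-dimensional spherical space form.
\item The compact locally, non globally, conformally parallel $\Spin9$-manifolds are the quotients $(\RR^{16}\setminus0)/\langle K,t\psi\rangle$, with $K$ as in \textup{(1)}, $t>1$ and $\psi\in N_{\Spin9}(K)$. The number $t$ and the $\Spin9$-conjugacy class of the pair $(K,\psi K)$ are complete invariants of the conformal $\Spin9$-structure.
\end{enumerate}
\end{teD}

\section{Preliminaries}

We first collect the homotopy groups that we need. From~\cite{To}:
\begin{gather*}
\pi_7(S^5)=\pi_7(S^6)=\ZZ_2,\qquad \pi_{13}(S^3)=\ZZ_{12}\oplus\ZZ_2,\qquad \pi_{13}(S^6)=\ZZ_{60},\\
\pi_{14}(S^6)=\ZZ_{24}\oplus\ZZ_2,\qquad \pi_{14}(S^7)=\ZZ_{120},\qquad \pi_{14}(S^{11})=\ZZ_{24}.
\end{gather*}
The group $\pi_{14}(S^7)$ injects into $\pi_7^s$, and the James--Hopf invariant $H:\pi_{14}(S^6)\to\pi_{14}(S^{11})$ is onto. The $2$-primary part of $\pi_{14}(S^6)$ is $\ZZ_8\bar\nu_6\oplus\ZZ_2\varepsilon_6$, while $\pi_8^s=\ZZ_2\bar\nu\oplus\ZZ_2\varepsilon$ and $\eta\sigma=\bar\nu+\varepsilon$ (\cite[Lemma~6.4, Theorem~7.1]{To}). Hence:
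\begin{equation}\label{eq:eight}
\text{an element of $\pi_{14}(S^6)$ that stabilizes to $\eta\sigma$ has order divisible by $8$.}
\end{equation}
From~\cite{MT,Mi} we have $\pi_6\SO n=0$ for $n\geq5$, and
\begin{gather*}
\pi_{13}\SO5=\ZZ_4\oplus\ZZ_2,\qquad \pi_{13}\SO6=\ZZ_4,\qquad \pi_{13}\Gtwo=0,\qquad \pi_{14}\Gtwo=\ZZ_{168}\oplus\ZZ_2,\\
\Pi:=\pi_{14}\SO7=\ZZ_{2520}\oplus\ZZ_8\oplus\ZZ_2,\qquad \pi_{14}\SO9=\ZZ_8\oplus\ZZ_2.
\end{gather*}
The group $\Pi$ classifies rank $7$ bundles on $S^{15}$. The projections to $\SO7/\SO6$ and to $\Spin7/\Gtwo$ induce homomorphisms
\[
\gamma:\Pi\to\pi_{14}(S^6),\qquad \gamma':\Pi\to\pi_{14}(S^7).
\]
They are the obstructions to a nowhere zero section of the bundle and of its spinor bundle, respectively. By the above list, $\gamma'$ is onto and $\gamma$ is onto at the prime $3$.

A vector bundle $\zeta\to X$ has a stable cohomotopy Euler class $\chi(\zeta):X^{-\zeta}\to S^0$, natural under pullback (see~\cite{Cr}). If $X=S^{15}$ and $\zeta$ has rank $n>0$, then $X^{-\zeta}=S^{-n}\vee S^{15-n}$. The class $\chi$ vanishes on the first summand. On the second it is, up to sign, the stabilization of the obstruction in $\pi_{14}(S^{n-1})$. If $X=S^8$ and $n=8$, then $\chi$ lies in an infinite cyclic group and equals the Euler number.

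The pairs $(h,l)$ identify $\Lambda=\pi_7\SO8$ with $\ZZ^2$, and $L=(1,0)$ gives the Hopf fibration. We use the same letter $\xi$ for an element of $\Lambda$ and its vector bundle. Its class in $\widetilde{KO}(S^8)=\ZZ$ is $k$, and $p_2(\xi)=\pm6k$ with a fixed sign (cf.~\cite{Sh}). The subgroup $\pi_7\SO7$ is generated by $(1,-1)$, so $J:\pi_7\SO7\to\pi_{14}(S^7)$ is onto. Consequently
\begin{equation}\label{eq:onto}
\Lambda\longrightarrow\pi_7(\Map(S^7,S^7),\mathrm{id})=\ZZ\oplus\pi_{14}(S^7)\quad\text{is onto.}
\end{equation}
Moreover, $e$ and $k \bmod 240$ determine the fiber homotopy type, and likewise at each prime. Conjugating by the reflection $C(x)=\bar x$ changes $(e,k)$ into $(-e,k)$.

Let $S^\pm$ be the real half-spin bundles of $\xi$, with stable classes $k_\pm$. Their Chern characters give $k+k_++k_-=0$ and $k_+-k_-=\pm e$. By triality, the half-spin bundles of $S^\pm$ are $\xi$ and $S^\mp$. With suitable labels we thus have
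\begin{equation}\label{eq:spin}
k-k_\pm=\tfrac12(3k\pm e),\qquad |e(S^\pm)|=\tfrac12|3k\mp e|.
\end{equation}
On the sphere bundle of $\xi$ we have $\pi^*\xi=V\oplus\RR$, and both $\pi^*S^\pm$ are isomorphic to the spinor bundle of $V$.

\section{The octonionic Hopf fibration and its linear relatives}

Let $F$ be a homotopy $7$-sphere, and let $\mathcal V(F)$ be its space of nowhere zero vector fields. For $X\in\mathcal V(F)$, the orbit map $g\mapsto g_*X$ induces a homomorphism
\[
o_X:\pi_7\Diff(F)\longrightarrow\pi_7(\mathcal V(F),X).
\]
The bundle with clutching function $\alpha$ has a nowhere zero vertical field exactly when the associated bundle with fiber $\mathcal V(F)$ has a section. This means that $o_X(\alpha)=0$ for some $X$. The same construction applies to systems of several independent fields.

Since $\pi_6\SO7=0$, the manifold $F$ is parallelizable. Thus $\mathcal V(F)\simeq\Map(F,S^6)$ has two components. For a framing $s$ with first vector $X$, the homomorphisms $o_s$ and $o_X$ take values in
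\[
\pi_7\SO7\oplus\Pi\qquad\text{and}\qquad\pi_7(S^6)\oplus\pi_{14}(S^6).
\]
In both cases the second summand is the kernel of evaluation at a point $x_0$, and $o_X$ is the image of $o_s$ under $\SO7\to S^6$. The class $o_s(\alpha)$ is represented by
\begin{equation}\label{eq:cocycle}
c_s(u,x)=s(x)^{-1}\circ d\alpha(u)\circ s(\alpha(u)^{-1}x),\qquad (u,x)\in S^7\times F.
\end{equation}
On the unit sphere of $\OO$, we regard a framing as a based map $s:S^7\to\SO8$ with $s(x)1=x$. Every element of $\Lambda$ with Euler number $1$ is represented by a framing. Setting $x=1$ in~\eqref{eq:cocycle} shows that
\begin{equation}\label{eq:first}
\text{the first component of $o_s(\xi)$ is $\xi-e(\xi)s$, for $\xi\in\Lambda$.}
\end{equation}

\begin{lm}\label{lm:sphere}
If $e(\alpha)=\pm1$, there is a framing $s$ for which the first component of $o_s(\alpha)$ vanishes. For any such framing, $o_s(\alpha)=(0,\pm[V])$, where $[V]\in\Pi$ is the class of the vertical bundle of the homotopy sphere $M$.
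\end{lm}

\begin{proof}
Changing $s$ by a map $g:F\to\SO7$ changes the first component by $\pm e[g]$, so we can make it zero. Then $c_s$ factors up to homotopy through $S^7\wedge F\simeq S^{14}$. Now $c_s$ is the transition function of $V$ between the two halves $D^8\times F$ of $M$. Hence $V$ is pulled back from the bundle with clutching function $c_s$ along the collapse $M\to\Sigma(S^7\wedge F)$, which has degree $\pm1$.
\end{proof}

\begin{lm}\label{lm:index}
Let $M$ be the sphere bundle of $\xi\in\Lambda$, with $e$ odd, and let $f:S^{15}\to M$ have odd degree. Then the order of $\gamma(f^*V)$ is divisible by $8$.
\end{lm}

\begin{proof}
Consider a vertical field on $M$, or on the total space of $\xi$, which is transverse to zero and has compact zero set $Z$. Its derivative identifies $TZ$ stably with the pullback of $TS^8$. So $Z$ is stably framed, and defines an index in $\pi_8^s$. The index is invariant under homotopies with compact zero set.

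The radial field $v\mapsto v$ has index $0$. The field $v\mapsto-v$ has index $J(a)$, where $a\in\pi_8(\mathrm{SO})$ is the stable class of the automorphism $-1$ of $\xi$. The mapping torus of this automorphism is the tensor product of $\xi$ with the M\"obius bundle, so $a=\eta\cdot(\xi-8)$. As $k$ is odd, $J(a)=\eta\sigma$.

Take a transverse vertical field $X$ on $M$, and extend it to a field $\tilde X$ tangent to the concentric spheres and supported near $M$. The field $(|v|^2-1)v+\tilde X$ is homotopic to the radial one. Its zeros are those of $X$, together with the zero section, where its derivative is $-1$. Therefore $X$ has index $\eta\sigma$.

By the Pontryagin--Thom construction, this index is $\chi(V)\circ t$, where $t:S^8\to\Sigma^8M^{-TM}=M^{-V}$ has degree one on the top cell. Since $e$ is odd, $f$ induces a $2$-local equivalence $S^{-7}\vee S^8\to M^{-V}$, and the component of $t$ on $S^8$ is a $2$-local unit. So $\gamma(f^*V)$ stabilizes to $\eta\sigma$, and~\eqref{eq:eight} applies.
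\end{proof}

The field $X_+(x)=xi$ is the first vector of the framing $L$. Put $X_-=C_*X_+$ and $o_\pm=o_{X_\pm}$.

\begin{pr}\label{pr:linear}
The kernel of $o_\pm$ on $\Lambda$ is
\[
\Lambda_\pm=\{\xi\mid e\text{ is even and }e\equiv\pm3k\bmod48\}.
\]
The element $o_+(L)$ has order $24$ and generates $o_+(\Lambda)\cap\pi_{14}(S^6)$.
\end{pr}

\begin{proof}
By~\eqref{eq:first} and Lemma~\ref{lm:sphere}, $o_+(L)=(0,\pm\gamma(V))$, with $V$ the vertical bundle of the Hopf fibration. This bundle is associated with $\Spin7\to\Spin9\to S^{15}$, so $[V]$ generates the kernel of $\Pi\to\pi_{14}\Spin9$. The target is a $2$-group, so the multiples of $[V]$ include the $3$-primary part of $\Pi$. Hence $3$ divides the order of $\gamma(V)$. By Lemma~\ref{lm:index}, that order is $24$.

The first component of $o_+$ is onto, by~\eqref{eq:first} and $\pi_6\SO6=0$. Thus $o_+(\Lambda)$ has at least $48$ elements.

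The kernel contains $24\Lambda$. It also contains $\pi_7\U4$, where $\U4$ is the stabilizer of $X_+$. By Bott's theorem, a generator of $\pi_7\U4$ has $e=c_4=\pm6$ and $p_2=2c_4$. It is therefore $\pm(4,2)$ or $\pm(2,4)$. The second case would put $12L$ in the kernel, so the first one holds. The subgroup $24\Lambda+\ZZ(4,2)$ has index $48$ and equals $\Lambda_+$. This proves both claims on $o_+$, and conjugation by $C$ gives the kernel of $o_-$.
\end{proof}

As $\Lambda_+\ne\Lambda_-$, the fields $X_\pm$ represent the two components of $\mathcal V(S^7)$.

\section{Arbitrary smooth fibrations}

We reach nonlinear bundles through Nash's topological model of the tangent sphere bundle (see~\cite{Na,Fa}). Let $P_x$ be the space of paths $\omega:[0,1]\to F$ with $\omega^{-1}(x)=\{0\}$. These spaces form a bundle over $F$. Short geodesics define a fiber homotopy equivalence from the unit tangent bundle to it. So its space of sections $\mathcal P(F)$ is homotopy equivalent to $\mathcal V(F)$. Since metrics form a convex set, this equivalence commutes up to homotopy with any compact family of diffeomorphisms.

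All homeomorphisms act on $\mathcal P(F)$. Hence $o_\pm$ extend to $\pi_7\mathcal H$, where $\mathcal H=\mathrm{Homeo}(S^7)$. Fix a homeomorphism $F\cong S^7$, and regard $\alpha$ as an element of $\pi_7\mathcal H$. Then $M$ has a nowhere zero vertical field if and only if $o_+(\alpha)=0$ or $o_-(\alpha)=0$.

The stabilizer of $1$ in $\mathcal H$ is $\Top(7)$, and $\pi_7\mathcal H=\ZZ L\oplus\pi_7\Top(7)$. By~\cite[Essay~V, \S5]{KS}, stabilization gives an isomorphism
\begin{equation}\label{eq:KS}
\pi_7(\Top(7)/\Or7)\cong\pi_7(\Top/\mathrm O),
\end{equation}
and the homotopy groups of $\Top/\mathrm O$ are finite. Let $\mathcal K\subset\pi_7\Top(7)$ be the kernel of $\pi_7\mathcal H\to\pi_7\Map(S^7,S^7)$.

\begin{lm}\label{lm:decomp}
The class of a smooth bundle can be written as $\alpha=\xi+e\mu$, with $\xi\in\Lambda$ and $\mu\in\mathcal K$.
\end{lm}

\begin{proof}
Coning the fibers turns any $\alpha\in\pi_7\mathcal H$ into a topological $\RR^8$-bundle $\hat\alpha$. Let $\theta(\alpha)\in\pi_7(\Top/\mathrm O)$ be the obstruction to a stable linear structure on it. The pullback $\pi^*\hat\alpha$ is the sum of the vertical microbundle of $M$ and a trivial line. If $M$ is a compactified $\RR^7$-bundle, restricting to its zero section shows that $\hat\alpha$ is the stabilization of that bundle. By~\eqref{eq:KS} and $\pi_6\SO7=0$, the homomorphism $\theta$ is therefore onto, with kernel $\Lambda$. By~\eqref{eq:onto}, it is still onto when restricted to $\mathcal K$.

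For a smooth bundle, $\pi^*\hat\alpha$ has a linear structure. This gives a fiberwise map from $M$ to the associated $\Top/\mathrm O$-bundle over $S^8$. Comparing the two boundary maps defined on $\pi_8(S^8)$, we see that $\theta(\alpha)$ is divisible by $e$. Choose $\mu\in\mathcal K$ with $\theta(\alpha)=e\,\theta(\mu)$.
\end{proof}

\begin{lm}\label{lm:two}
If $\mu\in\mathcal K$, then $o_+(\mu)\in\pi_{14}(S^6)$ and $2o_+(\mu)=0$.
\end{lm}

\begin{proof}
Let $\mathcal G$ be the identity component of the monoid of self-equivalences of $P_1\simeq S^6$. We first show that $\mu$ vanishes in $\pi_7\mathcal G$. Consider the double mapping cylinder of $\{1\}\leftarrow P_1\to S^7\setminus\{1\}$, the second arrow being the endpoint map. It maps to $S^7$ by $(\omega,t)\mapsto\omega(t)$, and to $\Sigma P_1$ by collapsing. Both maps are based $\Top(7)$-equivariant homotopy equivalences. Hence the image of $\mu$ in $\pi_7\mathcal G$ is killed by the suspension $\pi_7\mathcal G\to\pi_{14}(S^7)$. This suspension is onto, because $J$ factors through it. Its domain has at most $|\pi_{13}(S^6)|\,|\pi_7(S^6)|=120$ elements, so it is also injective.

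For a framing $s$ put
\[
c_{s,\mu}(u,x)=s(x)^{-1}\mu(u)\,s(\mu(u)^{-1}x)\in\Top(7).
\]
We have $c_{s,\mu}(1,x)=\mathrm{id}$ and $c_{s,\mu}(u,1)=\mu(u)$. So the class of $c_{s,\mu}$ lies in the central subgroup $\pi_{14}\mathcal G$ of the group $[S^7\times S^7,\mathcal G]$. Evaluation at a path sends it to an element $y\in\pi_{14}(S^6)$, and for $s=L$ we get $o_+(\mu)=(0,y)$.

The element $y$ does not depend on $s$. Indeed, another framing is $sg$ with $g:S^7\to\SO7$, and
\[
c_{sg,\mu}(u,x)=g(x)^{-1}c_{s,\mu}(u,x)\,g(\mu(u)^{-1}x).
\]
As $\mu\in\mathcal K$, the last factor is homotopic to $g(x)$. Centrality gives the claim.

Next, $C\mu C=\mu$ in $\pi_7\Top(7)$. This equality holds stably, and $\pi_7\Top(7)\to\pi_7\Top$ is injective by~\eqref{eq:KS} and the injectivity of $\pi_7\SO7\to\pi_7\mathrm O\to\pi_7\Top$. The framing $s'(x)=Cs(\bar x)C$ satisfies
\[
c_{s',C\mu C}(u,x)=C\,c_{s,\mu}(u,\bar x)\,C.
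\]
Since $C$ has degree $-1$ both on $S^7$ and on $P_1$, it follows that $y=-((-\iota_6)\circ y)$. By naturality, $H((-\iota_6)\circ y)=H(y)$. So $2H(y)=0$. Finally $H:\ZZ_{24}\oplus\ZZ_2\to\ZZ_{24}$ is a split surjection with kernel $\ZZ_2$, and thus $2y=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
Write $\alpha=\xi+e\mu$ as in Lemma~\ref{lm:decomp}. Then $\alpha$ and $\xi$ have the same $e$ and the same $k\bmod240$. We show that $o_+(\alpha)=0$ if and only if $\xi\in\Lambda_+$. The statement for $o_-$ follows by composing the homeomorphism $F\cong S^7$ with $C$.

If $e$ is even, then $o_+(\alpha)=o_+(\xi)$ by Lemma~\ref{lm:two}, and Proposition~\ref{pr:linear} applies. If $e$ were odd and $o_+(\alpha)=0$, then $o_+(\xi)$ would be an element of $\pi_{14}(S^6)$ killed by $2$. Proposition~\ref{pr:linear} would give $\xi\in\Lambda_++12\ZZ L$, and $e$ would be even.
\end{proof}

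\begin{proof}[\textbf{Proof of Theorem B}]
The submersion is a fiber bundle. Lifting it to the universal cover of the base, we may assume that the fiber $F$ is connected. By Browder's theorem~\cite{Br}, a connected polyhedral fiber of a nontrivial fibration of a sphere over a polyhedron is homotopy equivalent to $S^1$, $S^3$ or $S^7$. So $F$ is a homotopy $7$-sphere. By the Gysin sequence the base is a homotopy $8$-sphere, hence homeomorphic to $S^8$, and $e=\pm1$. The smooth structure of the base played no role above.

Choose a framing as in Lemma~\ref{lm:sphere}, and choose $F\cong S^7$ so that its first vector lies in the component of $X_+$. Then $o_+(\alpha)=o_+(\xi)\pm o_+(\mu)$ lies in $\pi_{14}(S^6)$ and has the same order as $\gamma(V)$. By Lemma~\ref{lm:two} and Proposition~\ref{pr:linear}, $\xi\in jL+\Lambda_+$ for some $j$. Euler numbers in $\Lambda_+$ are divisible by $6$, so $j\equiv\pm1\pmod6$. Hence $o_+(\xi)$ has order $24$, and so does $o_+(\alpha)$. In particular, the $3$-primary component of $[V]$ generates $\Pi_{(3)}=\ZZ_9$, and
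\begin{equation}\label{eq:72}
\text{the order of $[V]$ is divisible by $72$.}
\end{equation}

Suppose that $V$ reduces to a proper closed subgroup, which we may take connected. If this subgroup is reducible, then $V=V'\oplus V''$. Each summand has a section that vanishes at a single prescribed point. Choosing two different points gives a nowhere zero section of $V$, a contradiction. If the subgroup is irreducible, it is conjugate to $\Gtwo$ or to an $\SO3\subset\Gtwo$. This contradicts~\eqref{eq:72}, because $\pi_{14}\Gtwo$ has no element of order $9$.
\end{proof}

\section{Several vertical vector fields}

In this section $M$ is the sphere bundle of a nonzero $\xi\in\Lambda$. We begin with two obstructions. The first one uses the $J$-groups, as in the classical vector field problem. The second one is an integrality argument in the manner of Eells and Kuiper~\cite{EK}.

\begin{lm}\label{lm:J}
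If the vertical span is at least $2$, then $4\mid k$. If it is at least $4$, then $8\mid k$.
\end{lm}

\begin{proof}
Let $X_1,\dots,X_r$ be orthonormal vertical fields, and put $X_0(x)=x$. For $t\in S^r$, the map $x\mapsto\sum t_iX_i(x)$ has degree one on the fibers, and it is odd in $t$. So $\xi$ and $\xi\otimes\lambda$ are fiber homotopy equivalent over $S^8\times\RR P^r$, where $\lambda$ is the tautological line bundle. By Adams' theorem $J'=J''$ (see~\cite{Ad}), for every $N$ the class $\xi\otimes(\lambda-1)$ is a sum of classes of the form $q^N(\psi^q-1)y$.

Project to the summand $\widetilde{KO}(S^8\wedge\RR P^r)$, which is $\ZZ_4$ for $r=2$ and $\ZZ_8$ for $r=4$. Our class projects to $k$ times a generator. On this summand $\psi^q=q^4=1$ for odd $q$, and $q^N=0$ for even $q$ and $N\ge3$. So the projection is zero.
\end{proof}

By Theorem~A and this Lemma, two independent vertical fields force $12\mid e$.

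\begin{lm}\label{lm:todd}
If the vertical span is at least $3$, then $3k=\tau e$ with $\tau$ odd, and $960\mid e(\tau^2-1)$. If it is at least $4$, then also $3\mid k$.
\end{lm}

\begin{proof}
Write $V=V_4\oplus\RR^3$. As $M$ is $6$-connected, $V_4$ is spin. Let $E_1,E_2$ be its half-spin bundles, of complex rank $2$. Then $\pi^*S^\pm=(E_1\oplus E_2)_\RR$ has Euler class $c_2(E_1)c_2(E_2)=0$ in $H^8(M)=\ZZ/e$. By~\eqref{eq:spin}, $3k=\tau e$ with $\tau$ odd. In particular $e\neq0$.

The group $\tilde K(M)=\ZZ/e$ is generated by $\pi^*\beta$, where $\beta$ generates $\tilde K(S^8)$. Write $E_i-2=n_i\pi^*\beta$. From $c_4(\beta)=\pm6$ and $c_4(E_i)=0$ we get $e\mid6n_i$.

Since $k$ is even, the disc bundle $D$ of $\xi$ is stably complex. The complex bordism of $B\Spin4$ vanishes in odd degrees. So $M$ bounds a stably complex manifold $Z$ over which the $\Spin4$-bundle extends. On $N=D\cup_M(-Z)$, the bundles $\xi$ and $V_4\oplus\RR^4$ glue to a $\Spin8$-bundle, still denoted by $\xi$. Put $w=(\xi-S^-)\otimes\CC$. Then
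\[
\ch w=\pm e(S^+)\hat A(S^+)^{-1},\qquad w|_Z=E_1E_2+4-2E_1-2E_2=(E_1-2)(E_2-2).
\]
By Mayer--Vietoris there are classes $y_i\in K(N)$ restricting to $n_i\beta$ on $D$ and to $E_i-2$ on $Z$. The number $\langle\mathrm{Td}(N)\ch(w-y_1y_2),[N]\rangle$ is an integer.

This number is given by a polynomial in classes of degree less than $16$. As $M$ is a rational homology sphere, each of these classes is uniquely a sum of classes in $H^*(D,M;\mathbb Q)$ and $H^*(Z,M;\mathbb Q)$, and mixed products vanish. The contribution of $Z$ is zero, because the formula for $w|_Z$ is an identity of $\Spin4$-representations. On $D$ we have $\mathrm{Td}=1-p_2(\xi)/1440$ and $\hat A(S^+)^{-1}=1+p_2(S^+)/1440$, and the generator of $H^8(D)$ has square $\pm1/e$. Using~\eqref{eq:spin}, we conclude that
\begin{equation}\label{eq:int}
\frac{6}{1440\,e}\cdot\frac{9k^2-e^2}{4}\pm\frac{n_1n_2}{e}=\frac{e(\tau^2-1)}{960}\pm\frac{n_1n_2}{e}\in\ZZ.
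\end{equation}
Recall that $12\mid e$. The second term lies in $\frac e{36}\ZZ\subset\frac13\ZZ$, while the denominator of the first one is prime to $3$. So both terms are integers.

With four fields we may take $E_1=E_2$ and $n_1=n_2=n$. Then $e\mid n^2$, and so $3\mid n$. The identity $V_4\otimes\CC=E_1^2$ gives $k\equiv\pm4n\pmod e$. Hence $3\mid k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
The conditions in (1), (2) and (3) are necessary by Theorem~A and the last two Lemmas.

We prove sufficiency in (1). The homomorphism $o$ attached to the pair of fields $(xi,xj)$ factors through $\pi_7\SO7\oplus\Pi$ and takes values in $\pi_7(Y)\oplus\pi_{14}(Y)$, where $Y=\SO7/\SO5$. The group $\pi_7(Y)$ has order dividing $4$, we have $8\Pi_{(2)}=0$, and $Y\simeq S^{11}$ at odd primes. So the kernel contains $24\Lambda$. It also contains $\pi_7$ of the stabilizer $\Sp2\subset\mathrm{SU}(4)$. Since $\mathrm{SU}(4)/\Sp2=S^5$, this group contains $(h,l)=(8,4)$. Now $24\Lambda+\ZZ(8,4)=\{\xi\in\Lambda_+:4\mid e\}$. Conjugation by $C$ gives the other sign.

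Note also that multiples of the bundles with $(e,k)=(12,\pm4)$ are quaternionic, and so have three independent vertical fields.

\smallskip
We prove sufficiency in (2) and (3), that is, we reduce $V$ to $\Spin4$ or to $\Spin3$. Since $M$ is a rational homology sphere, $[M,B\Spin n_{\mathbb Q}]$ is a point. The fracture theorem~\cite[Chapter~II, \S5]{HMR} then gives
\[
[M,B\Spin n]=\prod_p[M,B\Spin n_{(p)}],
\]
so we may work at one prime $p$ at a time. Let $M_\tau$ be the linear bundle with invariants $(3,\tau)$, and let $V_\tau$ be its vertical bundle. Then $M$ is a pullback of $M_\tau$, and $V=q^*V_\tau$ for a map $q:M\to M_\tau$ of degree $e/3$.

For $p\ne3$, the collapse $M_\tau\to S^{15}$ is a $p$-local equivalence, so $V_\tau$ corresponds to a class $v_\tau\in\Pi_{(p)}$. Then $V$ is the pullback of $(e/3)v_\tau$ along the collapse $M\to S^{15}$. The spinor bundle of $V_\tau$ is pulled back from either of the bundles $S^\pm$ on $S^8$. By~\eqref{eq:spin} and the naturality of $\chi$,
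\begin{equation}\label{eq:div}
\text{the image of $\gamma'(v_\tau)$ in $(\pi_7^s)_{(p)}$ is divisible by $\tfrac{\tau-1}2$ and by $\tfrac{\tau+1}2$.}
\end{equation}

\emph{The primes $p\ge7$.} Locally $\SO7/\SO3$ is an $S^7$-fibration over $S^{11}$, so its $\pi_{14}$ vanishes. Thus $v_\tau$ comes from $\Spin3$.

\emph{The prime $5$.} Here $\gamma'$ is an isomorphism of groups of order $5$. Either $5\mid e$, or $\tau\equiv\pm1\pmod5$ and $v_\tau=0$ by~\eqref{eq:div}. In both cases $(e/3)v_\tau=0$.

\emph{The prime $2$.} If $8\mid e$, as always happens in (3), then $(e/3)v_\tau=0$. Otherwise $e\equiv4\pmod8$, and $\tau\equiv\delta\pmod 8$ with $\delta=\pm1$. Then $\gamma'(4v_\tau)=0$ by~\eqref{eq:div}, and $4v_\tau\ne0$ by Lemma~\ref{lm:index}. The surjection $\gamma'$ is nonzero on $4\Pi_{(2)}=\ZZ_2^2$, so these two properties determine $4v_\tau$. Therefore $4v_\tau=4v_\delta$.

Let $M'$ be the quaternionic bundle with invariants $(e,\delta e/3)$. As $k\equiv\delta e/3\pmod{16}$, the manifolds $M$ and $M'$ are $2$-locally homotopy equivalent. Their vertical bundles are pulled back from the same element of order $2$ of $\Pi$, so they correspond under this equivalence. Hence $V$ reduces to $\Spin4$.

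\emph{The prime $3$.} By (1), the pullback of $M_\tau$ along a map of degree $16$ has two vertical fields. So $V_\tau$ reduces locally to a $\Spin5$-bundle $V_5$. Since $B\Spin5\to B\mathrm{Spin}$ is locally $11$-connected, the restriction of $V_5$ to the skeleton $S^7\cup_3e^8$ is determined by its stable class $\tau\bmod3$. Two $\Spin5$-bundles on $M_\tau$ that agree on this skeleton differ by the action of $\pi_{14}\Spin5$ on the top cell.

Locally $\SO5/\SO3\simeq S^7$. In the exact sequence
\[
\pi_{14}\Spin3\to\pi_{14}\Spin5\to\pi_{14}(S^7)\to\pi_{13}(S^3)\to\pi_{13}\Spin5
\]
the last three terms are $\ZZ_3,\ZZ_3,0$. So the first arrow is onto. It follows, for $n=3,4$, that $V_5$ reduces to $\Spin n$ as soon as it agrees on the skeleton with a bundle on $M_\tau$ that does.

If $3\mid\tau$, comparison with the trivial bundle gives a reduction to $\Spin3$. If $\tau\equiv\delta=\pm1\pmod3$, then $M_\tau$ is locally fiber homotopy equivalent to $M_\delta$. The pullback of $M_\delta$ along a map of degree $4$ is quaternionic, so comparison with $V_\delta$ gives a reduction to $\Spin4$.

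There remains case (3) with $3\nmid\tau$, where $9\mid e$. The first obstruction to reducing $V_5$ to $\Spin3$ is a $3$-local characteristic class of degree $8$. It vanishes, since $p_1=0$ and $p_2=\pm6\tau=0$ in $H^8(M_\tau)=\ZZ_3$. The only other obstruction lies in $H^{15}(M_\tau;\ZZ_3)$, and $q^*$ kills it. This proves (2) and (3).

\smallskip
We finally prove (4). Bundles of rank at most $2$ on $M$ are trivial, so five fields trivialize $V$. By~\eqref{eq:first} and Lemma~\ref{lm:sphere}, $V$ is trivial if and only if $\xi=es$ for a framing $s$ and $e[V_s]=0$. Here $V_s$ is the vertical bundle of the homotopy sphere defined by $s$. Assume the conditions in (3), which are necessary. The first requirement means $3\mid\tau$. At the primes $2$ and $5$ the second one holds by the computations above, since $v_\tau=3[V_s]$. At the prime $3$ it means $9\mid e$, by~\eqref{eq:72}.

At the prime $7$ we have $\Pi=\pi_{14}\Spin8=\ZZ_7$. Thus $[V_s]=0$ if and only if $s:S^8\to B\Spin8_{(7)}$ extends over the Thom space $T=S^8\cup_\pi e^{16}$. The classes $p_1,p_2,e,p_3$ map $B\Spin8_{(7)}$ to a product of Eilenberg--MacLane spaces. In cohomology modulo $7$ this map is onto, and it is injective below degree $16$. In degree $16$ its kernel is spanned by the relation
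\[
\mathcal P^1p_1=2\textstyle\sum x_i^8\equiv4p_2^2-8e^2\pmod{p_1},
\]
where the $x_i$ are the formal roots. This relation is therefore the first $k$-invariant, and its value on $T$ is the only obstruction to the extension. On $T$ we have $p_1=0$, $e=u$ and $p_2=\pm2\tau u$, with $u^2\ne0$. So the obstruction vanishes exactly when $4\tau^2\equiv2$, that is $\tau^2\equiv4\pmod7$.
\end{proof}

\section{Locally conformally parallel $\Spin9$ manifolds}

Let $\rho:\Spin9\to\SO9$ be the double covering, and put $W=\RR^9$. Call a finite group $G\subset\SO9$ \emph{admissible} if $\rho^{-1}(G)$ acts freely on $S^{15}$. A group of even order acting freely contains $-1$, and adjoining $-1$ to one of odd order preserves freeness. So $K$ acts freely if and only if $\rho(K)$ is admissible.

For $a\in\SO9$ of odd order $m$, with rotation angles $2\pi x_i/m$, consider the condition
\begin{equation}\label{eq:F}
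\text{all the numbers $x_1\pm x_2\pm x_3\pm x_4$ are prime to $m$.}
\end{equation}
It holds for $a$ exactly when it holds for the powers of $a$ of prime order. For $m=3$ it says that the fixed space of $a$ has dimension $7$.

\begin{lm}\label{lm:adm}
A finite group $G\subset\SO9$ is admissible if and only if its involutions have trace $5$ or $-3$ and its elements of odd prime order satisfy~\eqref{eq:F}.
\end{lm}

\begin{proof}
Freeness can be tested on elements of prime order. An involution of trace $9-4j$ has lifts of square $(-1)^j$. So $-1$ is the only involution of $\rho^{-1}(G)$ exactly when every such $j$ is odd. The lift of odd order of $a$ has eigenvalues $\omega^{\pm x_1\pm x_2\pm x_3\pm x_4}$ on $\RR^{16}$, for a primitive $m$-th root of unity $\omega$.
\end{proof}

Let $n\ge2$ be a power of $2$. The dihedral group $\langle b,c\mid b^n=c^2=(bc)^2=1\rangle$ has four real characters $1,\epsilon_0,\epsilon_1,\epsilon_2$, labeled so that $\epsilon_0(b)=1$. Let $D_j$ be the plane on which $b$ rotates by $2\pi j/n$ and $c$ is a reflection.

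\begin{de}[Monomial groups]\label{de:mon}
Let $P\subset\SO9$ be one of the following:
\begin{itemize}
\item the trivial group;
\item the cyclic group generated by a rotation $b$ with angles $2\pi y_i/n$, where $y_1+y_2+y_3+y_4$ is odd;
\item the dihedral group, acting on $W$ as one of
\begin{gather*}
D_i\oplus D_j\oplus5\cdot1,\qquad D_i\oplus D_j\oplus1\oplus4\epsilon_1\qquad(i+j\text{ odd}),\\
D_i\oplus D_j\oplus D_l\oplus3\epsilon_0\qquad(i+j+l\text{ odd}).
\end{gather*}
\end{itemize}
Split $W$ orthogonally into a line and four oriented planes $Q_1,\dots,Q_4$, permuted by $P$ with orbits of length at most $2$. Then $P$ acts on the four rotation angles by signed permutations. Choose an odd $m$ and a vector $x\in\ZZ_m^4$ satisfying~\eqref{eq:F}, such that $P$ sends $x$ to multiples of $x$. Let $a$ rotate $Q_i$ by $2\pi x_i/m$, and set $G=\langle a\rangle\rtimes P$.
\end{de}

\begin{de}[Polyhedral groups]\label{de:pol}
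Write $W=R\oplus U$, and let $\Gamma\subset\Or R$ be as in a row of the table. Here \emph{standard} refers to the action on a regular simplex.
\[
\begin{array}{c|l|c|c}
\Gamma&R&\dim R&\nu\\ \hline
A_4&\text{standard}&3&\\
A_5&\text{icosahedral}&3&\\
A_5&\text{standard}&4&\\
S_4&\text{standard}&3&1,\ 5\\
S_4&\text{standard}\otimes\text{sign}&3&0,\ 4\\
S_5&\text{standard}&4&1,\ 5\\
S_5&\text{standard}\otimes\text{sign}&4&3
\end{array}
\]
Let $\Gamma_0$ be the alternating subgroup of $\Gamma$, and let $a\in\SO U\subset\SO9$ have odd order $m$ and satisfy~\eqref{eq:F}. Define $G_0$ in one of two ways:
\begin{itemize}
\item $m$ is prime to $|\Gamma_0|$, and $G_0=\Gamma_0\times\langle a\rangle$;
\item $\Gamma_0=A_4$, $9\mid m$, and $G_0$ is generated by the Klein subgroup and $za$, for a $3$-cycle $z\in A_4$.
\end{itemize}
In the first three rows set $G=G_0$. In the other rows choose $c'\in\Or U$ with $c'^2=1$, with $(-1)$-eigenspace of dimension $\nu$, and with $c'ac'=a^r$, where $r\equiv-1\pmod3$ if $3\mid m$. Let $c$ be the product of $c'$ and a transposition in $\Gamma$, and set $G=G_0\rtimes\langle c\rangle$.
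\end{de}

We use Wolf's classification in the form of~\cite[Theorem~1.1]{Al}. A finite group acting freely and isometrically on a sphere has one of the following structures:
\begin{itemize}
\item[(I, II)] $A\rtimes(B\times T)$, where $T$ is a cyclic (I) or quaternion (II) $2$-group, whose involution, if any, centralizes $A$;
\item[(III)] $(Q_8\times A)\rtimes(\Theta\times B)$, where $\Theta$ is a cyclic $3$-group acting nontrivially on $Q_8$, and $|A|,|B|$ are prime to $3$;
\item[(V)] $\mathrm{SL}_2(5)\times(A\rtimes B)$, where $|A|,|B|$ are prime to $15$;
\item[(IV, VI)] an extension of index $2$ of (III) or (V), by an element of order $4$ acting as an outer automorphism of $Q_8$ or $\mathrm{SL}_2(5)$, and inverting $\Theta$ in type IV.
\end{itemize}
Here $A$ and $B$ are cyclic of odd coprime orders, $A$ is normal, and every nontrivial Sylow subgroup of $B$ acts nontrivially on $A$.

Suppose that an element induces an automorphism of order $d$ of $A$. The eigenvalues of a generator of $A$ are primitive roots of unity, so this element permutes the eigenspaces in orbits of length $d$. On $S^{15}$ or $S^7$ this gives $d\mid16$ or $d\mid 8$. In both cases
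\begin{equation}\label{eq:B}
B=1,\qquad\text{and $\Theta$ centralizes $A$.}
\end{equation}

\begin{proof}[\textbf{Proof of Theorem D}]
We first check the listed groups with Lemma~\ref{lm:adm}. In a monomial group, the elements of odd order lie in $\langle a\rangle$. Each involution is conjugate to $b^{n/2}$, $c$ or $bc$, and these have trace $5$ or $-3$.

In a polyhedral group, an element of odd prime order lies in $\Gamma_0$ or in $\langle a\rangle$. Those in $\Gamma_0$ have either a single nonzero angle or the angles $2\pi/5,4\pi/5,0,0$, so they satisfy~\eqref{eq:F}. The involutions of $G_0$ have trace $5$. Any other involution acts as a transposition on $R$ and as a conjugate of $c'$ on $U$. The values of $\nu$ in the table are exactly those that give it trace $5$ or $-3$.

Conversely, let $G$ be admissible. We go through the types of $\rho^{-1}(G)$.

\emph{Types I and II.} Here $G=\langle a\rangle\rtimes P$, with $a$ of odd order and $P$ a cyclic or dihedral $2$-group. For cyclic $P\ne1$, the trace condition says that $\sum y_i$ is odd. For dihedral $P$, note that $D_0=1\oplus\epsilon_0$ and $D_{n/2}=\epsilon_1\oplus\epsilon_2$. Up to exchanging $\epsilon_1$ and $\epsilon_2$ by an automorphism, $W$ is thus a sum of planes $D_j$, of $p$ copies of either $1$ or $\epsilon_0$, and of $q$ copies of $\epsilon_1$. The traces of $c$ and $bc$ are $\pm p+q$ and $\pm p-q$, in some order. Hence $(\pm p,q)$ is $(5,0)$, $(1,4)$ or $(-3,0)$. The trace of $b^{n/2}$ gives the parity conditions. So $P$ is as in Definition~\ref{de:mon}.

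Since $\langle a\rangle$ is abelian and normal of $2$-power index, an irreducible summand $E$ of $W$ has dimension $1$, $2$, $4$ or $8$. If $\dim E>2$, then $P\ne1$, and the eigenvalues of $a$ on $E$ are nonreal and all of the same order. A central involution of $P$ then either commutes with $a$ on $E$, and acts as $\pm1$, or moves every eigenspace, and has trace $0$ on $E$. For $\dim E=8$ its trace on $W$ would be $\pm9$, $\pm7$ or $\pm1$, which is impossible.

If $\dim E=4$, then $E$ is a sum of two orthogonal $a$-invariant planes permuted by $P$. This is clear when $a$ has two pairs of eigenvalues. Otherwise $a$ defines a complex structure on $E$, which $P$ preserves up to sign. The $2$-group $P$ has an invariant line in the $3$-dimensional space of traceless Hermitian operators, and we take the eigenspaces of a generator of this line. Finally, we pair off all but one of the one-dimensional summands of $W$. This gives the planes $Q_i$, so $G$ is monomial.

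\emph{Types III and IV.} The group $G$ has a normal Klein subgroup. Let $U$ be its fixed space, and put $R=U^\perp$. Its three nontrivial weight spaces are permuted cyclically by $\Theta$. By the trace condition their common dimension is $1$ or $3$. In the second case $U=0$. An element of order $3$ of $\Theta$ then either permutes the three spaces cyclically, or acts on them in conjugate ways. So the dimension of its fixed space is divisible by $3$, whereas it must be $7$.

Thus $\dim R=3$. The groups $A$ and $\Theta^3$ have odd order and preserve the three weight lines, so they act trivially on $R$. If $|\Theta|=3$, then $\Theta$ acts trivially on $U$ by~\eqref{eq:F}. If $|\Theta|\ge9$, the cyclic group $A\times\Theta$ acts faithfully on $U$. These are the two forms of $G_0$. In type IV the additional involution normalizes $A_4\subset\Or3$ and inverts a $3$-cycle. So it acts on $R$ as a transposition, up to sign, and $G$ is polyhedral.

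\emph{Types V and VI.} The nontrivial irreducible representations of $A_5$ have dimensions $3,3,4,5$. The fixed spaces of a $3$-cycle have codimensions $2,2,2,4$. Hence $W=R\oplus U$, with $U$ fixed by $A_5$ and $R$ irreducible of dimension $3$ or $4$. By Schur's lemma $A$ acts trivially on $R$. In type VI the additional involution generates $S_5$ together with $A_5$. It exchanges the two $3$-dimensional representations, so $\dim R=4$, and $R$ is one of the two extensions in the table. This proves statement (1).

\smallskip
We now prove statement (2). Let $\mathcal L$ be the class of groups of types I--VI which satisfy~\eqref{eq:B} and in which, for type I, the generator of $T$ acts on $A$ with order $d\le4$. A signed permutation with orbits of length at most $2$ has order dividing $4$. So the groups in (1) belong to $\mathcal L$.

The groups acting freely and isometrically on $S^7$ also belong to $\mathcal L$. Indeed, for $d=8$ the eight eigenvalues of a generator $a$ of $A$ would be distinct and permuted transitively. Some element would then invert $a$. It would act as a reflection on each invariant plane of $a$, and so it would have a fixed vector.

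It remains to realize each group of $\mathcal L$ by an admissible $G$ fixing a nonzero vector of $W$. Then $\rho^{-1}(G)\subset\Spin8$ preserves a fiber $S^7$ of the Hopf fibration, and acts freely on it too. In the constructions below, each of several cyclic groups of coprime orders rotates its own plane faithfully, and all unspecified actions are trivial.

In type I with $|T|\le2$, one plane for $A$ suffices. Otherwise put $n=|T|/2$ and write $A=A_+\times A_-\times A'$, where $b$ acts by the exponents $1$, $-1$ and $r$, with $r^2=-1$. Let $A_+$ rotate $Q_1$, let $A_-$ rotate $Q_2$, and let $b$ reflect $Q_2$. If $n=2$, then $A'=1$, and we let $b$ also reflect $Q_3$. If $n\ge4$, let $b(z,w)=(w,\bar z)$ on $Q_3\oplus Q_4=\CC^2$, and let a generator of $A'$ act there as $\mathrm{diag}(\omega,\omega^r)$, with $\omega$ of order $|A'|$. If $n\geq8$, let $b$ also rotate $Q_1$ by $2\pi/n$. Condition~\eqref{eq:F} holds because $(1+r)(1-r)=2$.

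In type II, write $A=\prod A_\epsilon$ over the four real characters of $P$. Let $A_\epsilon$ rotate a plane on which $P$ acts as $1\oplus\epsilon$, except that we use $D_1$ when $\epsilon=\epsilon_0$ and $n\ge4$.

In types III--VI take $R$ standard, and $\nu=1$ where relevant. Split $A$, or $A\times\Theta$ if $|\Theta|\ge9$, into the factors centralized and inverted by $c$. Let them rotate two planes of $U$, the second being reflected by $c'$. In types III and V one plane suffices. A fixed vector remains, since $\dim U\ge5$.

In each case $\rho^{-1}(G)$, or its subgroup of odd order when $T=1$, has the type, the order and the action on $A$ of the given group. So it is isomorphic to it.

\smallskip
As for statement (3), the description as a quotient is established in the proof of~\cite[Theorem~C]{OPPV}. An isomorphism between two quotients lifts to a conformal diffeomorphism $f$ of $\RR^{16}\setminus0$ with $f^*\Phi=\varphi\Phi$, where $\Phi$ is the canonical $8$-form and $\varphi>0$. Then $d\varphi\wedge\Phi=0$. As $\Spin9$ acts irreducibly on $1$-forms, $\varphi$ is constant. So $f$ is a homothety, and $f\in\RR^+\times\Spin9$. Thus two quotients are isomorphic exactly when their groups are conjugate under $\Spin9$. Finally, the group $\langle K,t\psi\rangle$ determines $K$ as its subgroup of isometries, and $t\psi K$ as its set of elements of least ratio greater than $1$.
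\end{proof}

\begin{re}
Since $\Or9=\SO9\times\{\pm1\}$, two groups in the list are conjugate if and only if some isomorphism between them preserves traces. Likewise, the normalizer of $G$ is an extension of its group of trace-preserving automorphisms by its centralizer.
\end{re}

\begin{re}
In~\cite[Corollary~5.4]{OPPV} only the connected component of $\psi$ in the normalizer is recorded. The finer invariant of Theorem~D is needed. For $K=1$, the eigenvalues of $\psi$ are already isometry invariants of the mapping torus, and each $t$ gives a $4$-parameter family.
\end{re}

\section{Examples}

\begin{ex}
The pullback of the Hopf fibration along a map of degree $d$ has $e=k=d$. Its vertical span is $0$ unless $12\mid d$. For such $d$ it is $7$ if $2520\mid d$, it is $4$ for the other multiples of $120$, and it is $2$ in the remaining cases. The bundles $M_{4,2}$ and $M_{8,4}$ have vertical span $1$ and $3$. So the values that occur for linear bundles are exactly $0,1,2,3,4,7$.
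\end{ex}

\begin{ex}
There are exactly three conjugacy classes of subgroups $Q_8\subset\Spin9$ acting freely. The three nontrivial characters occur in $W$ with multiplicities $(1,1,1)$, $(1,1,5)$ or $(3,3,3)$. As $Q_8$ has only one free orthogonal action on $S^{15}$, they give three inequivalent structures on the same Riemannian product $(S^{15}/Q_8)\times S^1$. Taking $m=1$ in Definition~\ref{de:pol}, the binary tetrahedral, octahedral and icosahedral groups occur in exactly $1$, $4$ and $2$ conjugacy classes.
\end{ex}

\begin{ex}
Let a generator of $\ZZ_{16}$ act on $\ZZ_{17}$ as multiplication by $2$. The group $\ZZ_{17}\rtimes\ZZ_{16}$ acts freely on $S^{15}$, through the representation induced from a faithful character of $\ZZ_{34}$. It has $d=8$, so none of its free actions on $S^{15}$ comes from $\Spin9$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the groups $J(X)$, II and III}, Topology \textbf{3} (1965), 137--171 and 193--222.

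\bibitem{Al} D. Allcock, \emph{Spherical space forms revisited}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5561--5582; arXiv:1509.00906.

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{Br} W. Browder, \emph{Higher torsion in $H$-spaces}, Trans. Amer. Math. Soc. \textbf{108} (1963), 353--375.

\bibitem{Cr} M.~C. Crabb, \emph{$\ZZ/2$-Homotopy Theory}, London Math. Soc. Lecture Note Ser. 44, 1980.

\bibitem{EK} J. Eells and N.~H. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962), 93--110.

\bibitem{Fa} E. Fadell, \emph{Generalized normal bundles for locally-flat imbeddings}, Trans. Amer. Math. Soc. \textbf{114} (1965), 488--513.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland, 1975.

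\bibitem{Ja1} I.~M. James, \emph{Bundles with special structure. I}, Ann. of Math. \textbf{89} (1969), 359--390.

\bibitem{Ja2} I.~M. James, \emph{On sphere-bundles. I}, Bull. Amer. Math. Soc. \textbf{75} (1969), 617--621.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem{LV} B. Loo and A. Verjovsky, \emph{The Hopf fibration over $S^8$ admits no $S^1$-subfibration}, Topology \textbf{31} (1992), 239--254.

\bibitem{Mi} M. Mimura, \emph{The homotopy groups of Lie groups of low rank}, J. Math. Kyoto Univ. \textbf{6} (1967), 131--176.

\bibitem{MT} M. Mimura and H. Toda, \emph{Homotopy groups of $SU(3)$, $SU(4)$ and $Sp(2)$}, J. Math. Kyoto Univ. \textbf{3} (1964), 217--250.

\bibitem{Na} J. Nash, \emph{A path space and the Stiefel--Whitney classes}, Proc. Nat. Acad. Sci. USA \textbf{41} (1955), 320--321.

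\bibitem{OPPV} L. Ornea, M. Parton, P. Piccinni and V. Vuletescu, \emph{$\Spin9$ geometry of the octonionic Hopf fibration}, Transform. Groups \textbf{18} (2013), 845--864; arXiv:1208.0899.

\bibitem{PP} M. Parton and P. Piccinni, \emph{The role of $\Spin9$ in octonionic geometry}, Axioms \textbf{7} (2018); arXiv:1810.06288.

\bibitem{Sh} N. Shimada, \emph{Differentiable structures on the $15$-sphere and Pontrjagin classes of certain manifolds}, Nagoya Math. J. \textbf{12} (1957), 59--69.

\bibitem{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, 1962.

\bibitem{Wo} J.~A. Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
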